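\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fset}{\mathbb{F}}
\DeclareMathOperator{\minrk}{minrk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{{\bf Bipartite Subgraphs and Minrank in Characteristic Zero}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em minrank} of an $n$-vertex graph is the least rank of an $n \times n$ matrix whose diagonal entries are nonzero and whose other nonzero entries lie on edges of the graph.
We study the question of which graphs $H$ must appear in every graph with real minrank $o(n)$.
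We settle it for all outerplanar graphs, and for all graphs that have an edge whose ends meet every cycle: such a graph must appear if and only if it is bipartite.
For the second family we determine the minimum possible minrank up to an absolute constant factor, when $H$ is connected and bipartite.
For a general connected bipartite graph $H$ with Tur\'an number $O(n^{1+\alpha})$, we prove that $H$-free graphs have minrank $\Omega(n^{1-\alpha^2})$, whereas the independence number gives $\Omega(n^{1-\alpha})$.
For $H=K_{s,t}$ we obtain $\Omega(n^{2/s})$.
The lower bounds hold over the complex field, for digraphs, and for block matrices of any block size.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a loopless digraph on $V=[n]=\{1,\ldots,n\}$, and let $\Fset$ be a field.
Consider a matrix $M$ over $\Fset$ made of $n \times n$ blocks $M_{ij}$, each of size $r \times r$.
We call $M$ an {\em $r$-representation} of $G$ if all the blocks $M_{ii}$ are invertible, and $M_{ij}=0$ whenever $i \neq j$ and $(i,j) \notin E$.
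The least rank of a $1$-representation is Haemers' {\em minrank} parameter ${\minrk}_\Fset(G)$~\cite{Haemers79}.
Its fractional version (see~\cite{BukhC19}) is the infimum of $\rank(M)/r$ over all $r$ and all $r$-representations $M$. For $\Fset = \C$ we denote it by ${\minrk}^*(G)$, so that
\[ {\minrk}^*(G) \leq {\minrk}_\C(G) \leq {\minrk}_\R(G). \]
A graph is viewed as a digraph with both arcs on each edge. It is {\em $H$-free} if it has no subgraph isomorphic to $H$.

Motivated by matrix rigidity, Codenotti, Pudl\'ak, and Resta~\cite{CodenottiPR00} and Pudl\'ak~\cite{Pudlak02} initiated the study of the patterns that must occur in a low-rank matrix with a nonzero diagonal.
In terms of graphs, the problem is the following.
\begin{quote}
For which graphs $H$ does every $n$-vertex $H$-free graph have minrank $\Omega(n)$ over $\R$?
\end{quote}
The cycle $C_4$ has this property~\cite{CodenottiPR00}, and further results on cycles appear in~\cite{Pudlak02}.
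The rank bounds for design matrices~\cite{BarakDWY11,DvirSW14} concern the pattern $K_{2,t}$.
On the negative side, Haviv~\cite{Haviv19} showed that no non-bipartite graph has the property.
Being bipartite does not suffice either, as Balla~\cite{Balla23} constructed $K_{t,t}$-free graphs with real minrank $n^{O(\log \log t/\log t)}$ for large $t$.

More is known for positive semidefinite matrices.
Balla, Letzter, and Sudakov~\cite{BallaLS20} determined their least rank exactly when $H$ is a connected graph obtained from a tree by adding one vertex, and they bounded it for other graphs via the Lov\'asz $\vartheta$-function.
Their arguments rely on the matrix being a Gram matrix.
In this work we assume neither semidefiniteness nor symmetry.

\subsection{Our Contribution}

We state our lower bounds for digraphs.
An {\em alternating copy} of a bipartite graph $H$ in a digraph $G$ is a subdigraph of $G$ that forms an orientation of $H$ in which every vertex is a source or a sink.
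If $G$ is a graph, then it has an alternating copy of $H$ if and only if it has a copy of $H$.
Our first result gives linear bounds for two families.

\begin{theorem}\label{thm:linear}
Let $H$ be a bipartite graph on $h \geq 3$ vertices, and let $G$ be an $n$-vertex digraph with no alternating copy of $H$.
\begin{enumerate}
  \item\label{itm:forest} If $H$ has an edge $xy$ such that $H-\{x,y\}$ is a forest, then ${\minrk}^*(G) \geq \frac{n}{160h}$.
  \item\label{itm:outer} If $H$ is outerplanar, then ${\minrk}^*(G) \geq \frac{n}{10h^5}$.
\end{enumerate}
\end{theorem}

Item~\ref{itm:forest} covers all even cycles, all bipartite theta graphs, and the graph $K_{3,3}$ with one edge deleted.
It is tight up to an absolute constant for every connected $H$ to which it applies.
Indeed, a disjoint union of $\lceil n/(h-1) \rceil$ cliques of size at most $h-1$ is $H$-free and has minrank $\lceil n/(h-1) \rceil$.
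Together with the construction of~\cite{Haviv19}, the theorem solves the above problem for both families.

\begin{corollary}\label{cor:dichotomy}
Let $H$ be a graph with at least three vertices and at least one edge. Suppose that $H$ is outerplanar, or that it has an edge whose ends meet all its cycles.
Then the minimum of ${\minrk}_\R(G)$ over the $n$-vertex $H$-free graphs $G$ is $\Theta(n)$ if $H$ is bipartite, and is $O(n^{1-\delta})$ for some $\delta=\delta(H)>0$ otherwise.
\end{corollary}

We next consider arbitrary bipartite graphs.
Recall that $\ex(n,H)$ is the largest number of edges in an $n$-vertex $H$-free graph.
If $\ex(n,H)=O(n^{1+\alpha})$, then $H$-free graphs have independent sets of size $\Omega(n^{1-\alpha})$, which bounds their minrank from below over every field.
We are not aware of a general bound with a better exponent over $\R$.
For a connected bipartite graph $F$, let $F^+$ be the graph obtained by adding two adjacent vertices, one joined to each of the two color classes of $F$.

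\begin{theorem}\label{thm:Turan}
Let $F$ be a connected bipartite graph, and let $H$ be a subgraph of $F^+$, both with at least one edge.
Suppose that $\ex(n,H) = O(n^{1+\alpha})$ and $\ex(n,F) = O(n^{1+\beta})$ for $\alpha,\beta \in [0,1]$.
Then every $n$-vertex digraph $G$ with no alternating copy of $H$ satisfies
\[ {\minrk}^*(G) \geq \Omega(n^{1-\alpha\beta}). \]
\end{theorem}

\begin{corollary}\label{cor:Turan}
Let $G$ be an $n$-vertex digraph with no alternating copy of $H$.
\begin{enumerate}
  \item If $H$ is a connected bipartite graph with at least one edge and $\ex(n,H)=O(n^{1+\alpha})$ for $\alpha \in [0,1]$, then ${\minrk}^*(G) \geq \Omega(n^{1-\alpha^2})$.
  \item If $H=K_{s,t}$ with $t \geq s \geq 2$, then ${\minrk}^*(G) \geq \Omega(n^{2/s})$.
\end{enumerate}
\end{corollary}

The exponent $2/s$ is twice the one given by the independence number.
We stress that we do not solve the problem for all bipartite graphs.
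In particular, for $K_{3,3}$ our bound is $\Omega(n^{2/3})$, and we do not know whether it can be made linear.

The proofs begin with matrix scaling and a fourth-moment bound on the rank.
This approach goes back to~\cite{CodenottiPR00}. It was developed in~\cite{BarakDWY11,DvirSW14} and extended to block matrices in~\cite{DvirGOS18}.
Those works control the fourth moment through the number of common neighbors of two rows, which is unbounded in our setting.
We instead charge each $4$-cycle to one of its arcs, chosen according to the sizes of the entries.
This reduces the problem to the sparsity of the graph between the neighborhoods of the two ends of an arc.

\subsection{Applications}

\paragraph{Alternating Cycles.}
It was conjectured in~\cite{CodenottiPR00} that, for a suitable odd $\ell$, digraphs of small enough linear minrank contain an $\ell$-cycle whose arcs alternate in direction except at one vertex.
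Over $\R$, this was refuted in~\cite{Haviv19}.
Theorem~\ref{thm:linear} shows that the even analogue holds for all lengths, even with block entries.
For every even $\ell \geq 4$, a digraph $G$ with ${\minrk}^*(G) < \frac{n}{160\ell}$ contains an alternating $\ell$-cycle, and the order of magnitude of the threshold is optimal.

\paragraph{Index Coding.}
The minrank of a digraph is the shortest length of a scalar linear index code whose side information is described by that digraph~\cite{BarYossefBJK11}.
In the same way, $r$-representations correspond to linear codes for messages of $r$ symbols.
Suppose that the side information avoids one of the graphs of Theorem~\ref{thm:linear}.
Then linear coding over $\R$ or $\C$ saves at most a constant factor over sending all the messages, however long the messages are.

\paragraph{Nearly Biorthogonal Systems.}
Let $x_1,\ldots,x_n,y_1,\ldots,y_n \in \C^d$ satisfy $\langle x_i,y_i \rangle \neq 0$ for all $i$, and fix $s \geq 2$.
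Suppose that for every two disjoint $s$-sets $I,J \subseteq [n]$ there are $i \in I$ and $j \in J$ with $\langle x_i,y_j \rangle=0$.
The matrix of inner products has rank at most $d$ and represents a digraph with no alternating $K_{s,s}$.
Hence Corollary~\ref{cor:Turan} gives $n = O(d^{s/2})$, whereas looking for a large biorthogonal subsystem gives $n=O(d^s)$.

\subsection{Outline}
Section~\ref{sec:links} contains the rank inequality on which all our results rest.
We apply it in Section~\ref{sec:linear} to prove Theorem~\ref{thm:linear} and Corollary~\ref{cor:dichotomy}, and in Section~\ref{sec:Turan} to prove Theorem~\ref{thm:Turan} and Corollary~\ref{cor:Turan}.

\section{Digraphs with Sparse Links}\label{sec:links}

This section bounds the minrank in terms of the following local notion.

\begin{definition}\label{def:link}
Let $(i,j)$ be an arc of a digraph $D$. Its {\em link} in $D$ is the bipartite graph with the two sides
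\[ L = \{ l \neq j : (i,l) \mbox{ is an arc} \} \quad\mbox{and}\quad K = \{ k \neq i : (k,j) \mbox{ is an arc} \}, \]
in which $l \in L$ is adjacent to $k \in K$ if $(k,l)$ is an arc.
The two sides are taken as disjoint copies.
A graph is {\em $\kappa$-sparse} if each of its subgraphs has at most $\kappa$ times as many edges as vertices.
A digraph is {\em locally $\kappa$-sparse} if the links of all its arcs are $\kappa$-sparse.
\end{definition}

\noindent
Since there are no loops, neither $i$ nor $j$ belongs to $L \cup K$.

\begin{proposition}\label{prop:main}
Let $G=(V,E)$ be an $n$-vertex digraph, and let $\kappa \geq 0$.
Suppose that $E$ is partitioned into sets $D_1,\ldots,D_m$ such that every digraph $(V,D_a)$ is locally $\kappa$-sparse. Then
\[ {\minrk}^*(G) \geq \frac{n}{(m+1)^4 (8\kappa+2)}. \]
\end{proposition}

We write $\|A\|_F$ for the Frobenius norm and $A \preceq B$ for the semidefinite order.
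The Schatten $4$-norm of a matrix $A$ with singular values $\sigma_1,\sigma_2,\ldots$ is defined by
\[ \|A\|_4^4 = \sum_a \sigma_a^4 = \tr(AA^*AA^*). \]
It satisfies the triangle inequality (see, e.g.,~\cite[Chapter~IV]{Bhatia97}).

\subsection{Scaling}

The next lemma is a standard form of block matrix scaling (cf.~\cite{DvirGOS18}). We include a proof for completeness.

\begin{lemma}\label{lemma:scaling}
For every $r$-representation $M$ of a digraph $G$ over $\C$, there is a block matrix $A$ of the same shape such that $\rank(A) \leq \rank(M)$, $A_{ij}=0$ whenever $M_{ij}=0$, and for every $i$,
\begin{equation}\label{eq:ds}
\sum_{j} A_{ij}A_{ij}^* = I_r \quad\mbox{and}\quad \sum_{j} A_{ji}^*A_{ji} = I_r.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal{O}$ be the closure of the set of matrices $PMQ$, where $P$ and $Q$ range over the block diagonal matrices of determinant $1$.
The set $\mathcal{O}$ is invariant under multiplication by such matrices.
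Its members have rank at most $\rank(M)$ and vanish on the zero blocks of $M$.
The product of the determinants of the diagonal blocks is constant on $\mathcal{O}$ and nonzero, so $0 \notin \mathcal{O}$.

Choose $A \in \mathcal{O}$ of least Frobenius norm.
For every block diagonal Hermitian matrix $Z$ with trace $0$, the function $\tau \mapsto \|e^{\tau Z}A\|_F^2$ has a minimum at $\tau=0$, hence $\tr(ZAA^*)=0$.
Thus the block diagonal part of $AA^*$ is a scalar matrix $cI$, and taking traces gives $c = \|A\|_F^2/(nr)>0$.
Multiplying on the right instead shows that the block diagonal part of $A^*A$ is $cI$ as well.
The matrix $A/\sqrt{c}$ has the required properties.
\end{proof}

\subsection{The Fourth Moment}

We first record a weighted form of sparsity.

\begin{lemma}\label{lemma:layer}
If $w$ is a nonnegative function on the vertices of a $\kappa$-sparse graph, then
\[ \sum_{\{p,q\} \mathrm{\ an\ edge}} \min(w(p),w(q)) \leq \kappa \sum_p w(p). \]
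\end{lemma}

\begin{proof}
For each $\tau>0$, the set $\{p : w(p)>\tau\}$ spans at most $\kappa$ times as many edges as it has vertices. Integrate this inequality over $\tau$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lemma:fourth}
Let $D$ be a locally $\kappa$-sparse digraph on $[n]$.
Let $N$ be a complex matrix with $r \times r$ blocks $N_{ij}$, such that $N_{ij}=0$ unless $(i,j)$ is an arc of $D$, and such that for every $i$,
\begin{equation}\label{eq:sub}
\sum_{j} N_{ij}N_{ij}^* \preceq I_r \quad\mbox{and}\quad \sum_{j} N_{ji}^*N_{ji} \preceq I_r.
\end{equation}
Then $\|N\|_4^4 \leq (8\kappa+2) \cdot nr$.
\end{lemma}

\begin{proof}
Expanding the trace gives
\[ \|N\|_4^4 = \sum_{i,k,j,l} \tr \big( N_{ij}N_{kj}^*N_{kl}N_{il}^* \big). \]
The terms with $i=k$ add up to $\sum_i \tr \big( (\sum_j N_{ij}N_{ij}^*)^2 \big)$, which is at most $nr$ by~\eqref{eq:sub}.
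A term with $j=l$ equals $\|N_{kj}N_{ij}^*\|_F^2 \geq 0$.
All such terms add up to $\sum_j \tr \big( (\sum_i N_{ij}^*N_{ij})^2 \big) \leq nr$, so those with $i \neq k$ contribute at most $nr$.

It remains to consider the tuples $(i,k,j,l)$ with $i \neq k$ and $j \neq l$.
Let $P=P(i,k,j,l)$ be the absolute value of the corresponding term, and put
\[ \rho_i = \|N_{il}^*N_{ij}\|_F, \quad \rho_k = \|N_{kl}^*N_{kj}\|_F, \quad \gamma_j = \|N_{kj}N_{ij}^*\|_F, \quad \gamma_l = \|N_{kl}N_{il}^*\|_F. \]
The cyclicity of the trace and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:CS}
P \leq \rho_i \rho_k \quad\mbox{and}\quad P \leq \gamma_j \gamma_l.
\end{equation}
Call the tuple {\em good} if $\rho_i^2 \geq P$ and $\gamma_j^2 \geq P$.

Exchanging $i$ with $k$ conjugates the term, swaps the two values $\rho$, and preserves the two values $\gamma$.
Exchanging $j$ with $l$ also conjugates the term, swaps the two values $\gamma$, and preserves the two values $\rho$.
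These exchanges split the tuples into classes of four, on each of which $P$ is constant.
By~\eqref{eq:CS}, every class contains a good tuple.
Therefore the sum of $P$ over all tuples is at most four times its sum over the good ones.

Now fix an arc $(i,j)$, and define
\[ a_l = \|N_{il}^*N_{ij}\|_F^2 \quad\mbox{and}\quad b_k = \|N_{kj}N_{ij}^*\|_F^2. \]
By~\eqref{eq:sub},
\[ \sum_l a_l = \tr \Big( N_{ij}^* \Big( \sum_l N_{il}N_{il}^* \Big) N_{ij} \Big) \leq \|N_{ij}\|_F^2, \]
and likewise
\[ \sum_k b_k = \tr \Big( N_{ij} \Big( \sum_k N_{kj}^*N_{kj} \Big) N_{ij}^* \Big) \leq \|N_{ij}\|_F^2. \]
If $(i,k,j,l)$ is good and $P \neq 0$, then $l$ and $k$ are adjacent in the link of $(i,j)$, and $P \leq \min(a_l,b_k)$.
By Lemma~\ref{lemma:layer}, the good tuples with these $i$ and $j$ contribute at most $2\kappa \|N_{ij}\|_F^2$.
Summing over the arcs and using $\|N\|_F^2 \leq nr$, we find that the tuples with $i \neq k$ and $j \neq l$ contribute at most $8\kappa \cdot nr$ in total.
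\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

\begin{proof}
Take any $r$-representation $M$ of $G$ over $\C$, and let $A$ be given by Lemma~\ref{lemma:scaling}.
Write $A = N^{(0)}+N^{(1)}+\cdots+N^{(m)}$, where $N^{(0)}$ consists of the diagonal blocks of $A$, and $N^{(a)}$ consists of its blocks at the arcs of $D_a$.

By~\eqref{eq:ds}, the singular values of $N^{(0)}$ are at most $1$, so $\|N^{(0)}\|_4^4 \leq nr$.
Also by~\eqref{eq:ds}, each of the other summands satisfies~\eqref{eq:sub}.
Lemma~\ref{lemma:fourth} and the triangle inequality thus give
\[ \|A\|_4^4 \leq (m+1)^4 (8\kappa+2) \cdot nr. \]
On the other hand, $\|A\|_F^2 = nr$. Applying the Cauchy--Schwarz inequality to the squares of the nonzero singular values of $A$, we get
\[ (nr)^2 \leq \rank(A) \cdot \|A\|_4^4 \leq \rank(M) \cdot (m+1)^4 (8\kappa+2) \cdot nr. \]
This is the required bound on $\rank(M)/r$.
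\end{proof}

\section{Linear Lower Bounds}\label{sec:linear}

In this section we prove a linear bound for a recursively defined family of graphs, and then show that it accounts for both items of Theorem~\ref{thm:linear}.

Let $xy$ be an edge of a graph $J$, and let $T$ be a forest, disjoint from $J$, with a fixed proper $2$-coloring.
To {\em attach} $T$ along $xy$ is to add $T$ to $J$, join $x$ to all of one color class, and join $y$ to all of the other.
Either class may be empty.
A graph is {\em $m$-stacked} if it arises from a single edge by $m$ successive attachments.
Note that such a graph is connected and bipartite.

\begin{theorem}\label{thm:stacked}
Let $J$ be an $m$-stacked graph on $h$ vertices, where $m \geq 1$.
Every $n$-vertex digraph $G$ with no alternating copy of $J$ satisfies
\[ {\minrk}^*(G) \geq \frac{n}{(m+1)^4 (8h+2)}. \]
\end{theorem}

\begin{proof}
Let $G=(V,E)$, and define arc sets $E=E_0 \supseteq E_1 \supseteq \cdots \supseteq E_m$ as follows.
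The set $E_{a+1}$ consists of the arcs of $E_a$ whose link in $(V,E_a)$ is not $h$-sparse.
Deleting arcs only shrinks links, so each digraph $(V,E_a \setminus E_{a+1})$ is locally $h$-sparse.
If $E_m$ is empty, then these $m$ digraphs partition $E$, and Proposition~\ref{prop:main} gives the result.
It therefore suffices to find an alternating copy of $J$ under the assumption that $E_m \neq \emptyset$.

Let $J_0 \subseteq J_1 \subseteq \cdots \subseteq J_m=J$ be the stages in the construction of $J$.
We show by induction on $a$ that $J_a$ has an alternating copy with all its arcs in $E_{m-a}$.
For $a=0$, any arc of $E_m$ will do.

Suppose that we have such a copy of $J_a$, where $a<m$, and that $J_{a+1}$ is obtained by attaching a forest $T$ along $xy$.
Name the ends so that the copy maps $x$ to $u$ and $y$ to $v$, where $(u,v) \in E_{m-a}$. Thus $u$ is a source of the copy and $v$ is a sink.
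The link of $(u,v)$ in $(V,E_{m-a-1})$ has a subgraph with more than $h$ times as many edges as vertices.
Deleting a vertex of degree at most $h$ preserves this property, so the link has a nonempty subgraph $B$ of minimum degree greater than $h$.
In particular, each side of $B$ has more than $h$ vertices.

Order the vertices of $T$ so that each has at most one earlier neighbor, and embed them into $B$ in this order.
The class joined to $x$ is placed on the side $L$ of Definition~\ref{def:link}, and the class joined to $y$ on the side $K$.
At each step there are more than $h$ candidates: the neighbors in $B$ of the image of the earlier neighbor, or the whole appropriate side of $B$ if there is no earlier neighbor.
The candidates are distinct vertices of $G$, and fewer than $h$ vertices of $G$ have been used so far, so an unused one can be chosen.

Add to the copy the arcs $(u,l)$ and $(k,v)$ for all the chosen $l \in L$ and $k \in K$, as well as the arcs $(k,l)$ that correspond to the edges of $T$.
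They all belong to $E_{m-a-1}$.
The new vertices from $K$ are sources, those from $L$ are sinks, and $u$ and $v$ keep their roles.
We have thus obtained the desired copy of $J_{a+1}$.
\end{proof}

\begin{lemma}\label{lemma:outer}
Every bipartite outerplanar graph $H$ on $h \geq 2$ vertices is a spanning subgraph of an $m$-stacked graph for some $m \leq h-2$.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=2$ being clear.
Let $h \geq 3$, and suppose first that $H$ has a vertex $w$ of degree at most $1$.
Let $J$ be a stacked graph given by the induction hypothesis for $H-w$.
Let $x$ be the neighbor of $w$, or an arbitrary vertex of $J$ if $w$ is isolated.
Some edge $xy$ of $J$ contains $x$, and we attach the single vertex $w$ along it so that $w$ is joined to $x$.

Suppose now that $H$ has minimum degree at least $2$.
Take an end block $B$ of a component of $H$. It is $2$-connected and contains at most one cut vertex of $H$.
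We claim that $B$ has an edge $xy$ and another path from $x$ to $y$ whose internal vertices all have degree $2$ in $H$.
If $B$ is a cycle, take an edge that contains the cut vertex, if there is one, together with the rest of the cycle.
Otherwise, the bounded faces of an outerplanar drawing of $B$ form a tree with at least two leaves.
Each leaf is bounded by a chord and a path whose internal vertices have degree $2$ in $B$.
The paths of two different leaves have disjoint interiors, so one of these interiors avoids the cut vertex. This proves the claim.

Let $T$ be the interior of the path.
As $H$ is bipartite, $T$ is a path on a positive even number of vertices, so its two ends receive different colors.
Apply the induction hypothesis to $H-V(T)$, and attach $T$ along $xy$, joining $x$ to the class that contains its neighbor on the path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
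If $H$ is a subgraph of $J$, then a digraph with no alternating copy of $H$ has no alternating copy of $J$.
In Item~\ref{itm:forest}, $H$ is a spanning subgraph of the graph obtained by attaching the forest $H-\{x,y\}$ along the single edge $xy$, with the coloring inherited from $H$.
Theorem~\ref{thm:stacked} with $m=1$ gives the bound, because $16(8h+2) \leq 160h$.
In Item~\ref{itm:outer}, combine Lemma~\ref{lemma:outer} with Theorem~\ref{thm:stacked}. Here $1 \leq m \leq h-2$, so $(m+1)^4(8h+2) \leq 10h^5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
For bipartite $H$, apply Theorem~\ref{thm:linear} and the inequalities ${\minrk}^*(G) \leq {\minrk}_\R(G) \leq n$.
The other case is~\cite[Theorem~1.3]{Haviv19}. It states that for every non-bipartite $H$ there is $\delta>0$ such that, for all sufficiently large $n$, some $n$-vertex $H$-free graph has real minrank at most $n^{1-\delta}$.
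\end{proof}

\section{Tur\'an Exponents}\label{sec:Turan}

Here we use the Tur\'an number of $H$ to bound the degrees, and that of $F$ to bound the density of the links.
Both steps rely on a simple observation.
Given any set of arcs of a loopless digraph, its vertices can be split into parts $V_1$ and $V_2$ so that at least a quarter of these arcs go from $V_1$ to $V_2$.
Indeed, a uniformly random split achieves this in expectation.

\begin{proof}[Proof of Theorem~\ref{thm:Turan}]
Fix $C \geq 1$ such that $\ex(p,H) \leq Cp^{1+\alpha}$ and $\ex(p,F) \leq Cp^{1+\beta}$ for all $p \geq 1$.
Apply the observation to all the arcs of $G$.
The arcs from $V_1$ to $V_2$ form a bipartite graph in which any copy of $H$ would be alternating.
Hence $G$ has at most $4Cn^{1+\alpha}$ arcs.
It follows that at least $n/2$ vertices are incident with at most $\Delta = 16Cn^{\alpha}$ arcs each.
Let $G'$ be the subdigraph induced on these vertices.
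Passing to a principal block submatrix shows that ${\minrk}^*(G) \geq {\minrk}^*(G')$.

Let $(u,v)$ be an arc of $G'$, and consider a subgraph of its link with $p$ vertices and $e$ edges. Note that $p \leq 2\Delta$.
Its edges correspond to $e$ distinct arcs $(k,l)$, where $k$ is an in-neighbor of $v$ and $l$ is an out-neighbor of $u$, and neither is $u$ or $v$.
By the observation, there is a split for which at least $e/4$ of these arcs go from $V_1$ to $V_2$.
These arcs form a bipartite graph on at most $p$ vertices.

Suppose that this graph contains a copy of $F$.
Since $F$ is connected, one of its color classes lies in $V_1$ and consists of in-neighbors of $v$, while the other lies in $V_2$ and consists of out-neighbors of $u$.
Adding the source $u$ and the sink $v$ gives an alternating copy of $F^+$, and hence of $H$, a contradiction.
We conclude that
\[ e \leq 4Cp^{1+\beta} \leq 4C(2\Delta)^{\beta} \cdot p. \]
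So $G'$ is locally $\kappa$-sparse for $\kappa = 4C(2\Delta)^\beta = O(n^{\alpha\beta})$.
Proposition~\ref{prop:main} with $m=1$ now yields
\[ {\minrk}^*(G) \geq \frac{n/2}{16(8\kappa+2)} \geq \Omega(n^{1-\alpha\beta}). \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Turan}]
For the first item, take $F=H$ and $\beta=\alpha$ in Theorem~\ref{thm:Turan}.
For the second, take $F=K_{s-1,t-1}$, so that $F^+=K_{s,t}$.
The K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KovariST54} states that $\ex(n,K_{a,b}) = O(n^{2-1/a})$ for all fixed $b \geq a \geq 1$.
We may thus take $\alpha = \frac{s-1}{s}$ and $\beta = \frac{s-2}{s-1}$, which gives $1-\alpha\beta = \frac{2}{s}$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Balla23}
I.~Balla.
\newblock Orthonormal representations, vector chromatic number, and extension complexity.
\newblock arXiv:2310.17482, 2023.

\bibitem{BallaLS20}
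I.~Balla, S.~Letzter, and B.~Sudakov.
\newblock Orthonormal representations of {$H$}-free graphs.
\newblock {\em Discrete Comput. Geom.}, 64, 2020. arXiv:1905.01539.

\bibitem{BarYossefBJK11}
Z.~Bar-Yossef, Y.~Birk, T.~S. Jayram, and T.~Kol.
\newblock Index coding with side information.
\newblock In {\em FOCS}, pages 197--206, 2006.

\bibitem{BarakDWY11}
B.~Barak, Z.~Dvir, A.~Wigderson, and A.~Yehudayoff.
\newblock Rank bounds for design matrices with applications to combinatorial geometry and locally correctable codes.
\newblock In {\em STOC}, 2011. arXiv:1009.4375.

\bibitem{Bhatia97}
R.~Bhatia.
\newblock {\em Matrix Analysis}.
\newblock Springer, 1997.

\bibitem{BukhC19}
B.~Bukh and C.~Cox.
\newblock On a fractional version of {H}aemers' bound.
\newblock {\em IEEE Trans. Inform. Theory}, 65(6):3340--3348, 2019.

\bibitem{CodenottiPR00}
B.~Codenotti, P.~Pudl{\'a}k, and G.~Resta.
\newblock Some structural properties of low-rank matrices related to computational complexity.
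\newblock {\em Theor. Comput. Sci.}, 235(1):89--107, 2000.

\bibitem{DvirGOS18}
Z.~Dvir, A.~Garg, R.~Oliveira, and J.~Solymosi.
\newblock Rank bounds for design matrices with block entries and geometric applications.
\newblock {\em Discrete Analysis}, 2018. arXiv:1610.08923.

\bibitem{DvirSW14}
Z.~Dvir, S.~Saraf, and A.~Wigderson.
\newblock Improved rank bounds for design matrices and a new proof of {K}elly's theorem.
\newblock {\em Forum Math. Sigma}, 2, 2014. arXiv:1211.0330.

\bibitem{Haemers79}
W.~Haemers.
\newblock On some problems of {L}ov\'asz concerning the {S}hannon capacity of a graph.
\newblock {\em IEEE Trans. Inform. Theory}, 25(2):231--232, 1979.

\bibitem{Haviv19}
I.~Haviv.
\newblock On minrank and forbidden subgraphs.
\newblock arXiv:1806.00638, 2018.

\bibitem{KovariST54}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an.
\newblock On a problem of {K}. {Z}arankiewicz.
\newblock {\em Colloq. Math.}, 3:50--57, 1954.

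\bibitem{Pudlak02}
P.~Pudl{\'a}k.
\newblock Cycles of nonzero elements in low rank matrices.
\newblock {\em Combinatorica}, 22(2):321--334, 2002.

\end{thebibliography}

\end{document}
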